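\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\ii}{{\rm i}}
\newcommand{\z}{{\rm z}}
\newcommand{\LL}{\hat{\cal L}}
\newcommand{\mm}[1]{\mathbf{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\half}{\tfrac12}
\newcommand{\GL}{\Gamma_{\rm L}}
\newcommand{\GR}{\Gamma_{\rm R}}
\newcommand{\muL}{\mu_{\rm L}}
\newcommand{\muR}{\mu_{\rm R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Steady state of the boundary-driven Hubbard chain from a ratio of two exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Popkov--Prosen formula for the steady state of a
Hubbard chain with arbitrary source and sink rates and arbitrary boundary chemical
potentials. The transfer matrix in this formula turns out to be a ratio
$Q(y)Q(x)^{-1}$, where $x,y$ are complex boundary potentials and the Grassmann
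kernel of $Q$ is one explicit exponential. A mirror symmetry shows that the ratio
exchanges the two potentials, and stationarity follows. No local divergence
relation, doubled auxiliary space or computer algebra is needed. As a by-product we
prove the conjectured commutativity of the two-parameter family of transfer matrices.
\end{abstract}

\maketitle

{\em Introduction.--}
The Hubbard chain is solvable by the Bethe ansatz \cite{lieb} and has a Yang--Baxter
structure \cite{shastry}, but the algebra behind its solvability is much heavier than
for the Heisenberg chain. The same contrast appears far from equilibrium. For a
Heisenberg chain coupled to a source at one end and a sink at the other, the
nonequilibrium steady state (NESS) has a matrix product form \cite{prosen11} which
follows from the commutation relations of $U_q(\mathfrak{sl}_2)$ \cite{kps}. The
first Hubbard NESS, for symmetric driving, was instead verified by computer
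algebra \cite{prosen14}.

Popkov and Prosen \cite{pp} solved the problem for arbitrary rates and boundary
chemical potentials, in terms of a transfer matrix $\Omega$ built from an
infinite-dimensional Lax operator. Their proof, also presented in the reviews
\cite{review,buca}, is the only one we know. It requires five identities among eight
infinite matrices, which combine into a local divergence relation. The auxiliary
space is then doubled, and two boundary systems of sixteen vector equations each
remain to be checked.

Here we prove the same theorem, uniqueness included, without any of these steps.
We show that the Lax operator acts on a certain exponential by a change of variables,
which gives $\Omega=Q(y)Q(x)^{-1}$ (Lemma~1). After that the auxiliary space plays no
role. Applying the Hamiltonian to the exponential, we find that $\Omega$ exchanges
two complex boundary potentials (Lemma~2). This reduces the master equation to an
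identity between diagonal matrices.

Several of the ideas have precedents. Lemma~1 is an instance of Baxter's propagation
of product vectors through a vertex \cite{baxter}, applied to a kernel as by Pasquier
and Gaudin \cite{pg}. Ilievski \cite{ilievski} factorized the steady states of
$\mathfrak{su}(n|m)$ chains into vacuum $Q$-operators, and our $Q$ plays that role for
the Hubbard chain. The reduction of the master equation to a linear condition on
$\Omega$ goes back to Refs.~\cite{prosen11,prosen14}, and the form we give it is close
to the dark-state conditions of Refs.~\cite{roberts,yao}.

As in Ref.~\cite{pp}, the chain of $n$ sites is written as a ladder with two commuting
sets of Pauli matrices $\sigma_j,\tau_j$, an up spin being a particle. For real $u$
and {\em complex} $x,y$ let
\begin{equation}
H(x,y)=2\sum_{j=1}^{n-1}\bigl(\sigma^+_j\sigma^-_{j+1}+\tau^+_j\tau^-_{j+1}+{\rm H.c.}\bigr)
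+u\sum_{j=1}^n\sigma^\z_j\tau^\z_j
+x(\sigma^\z_1+\tau^\z_1)+y(\sigma^\z_n+\tau^\z_n).
\label{eq:H}
\end{equation}
The physical Hamiltonian is $H(\muL/2,\muR/2)$, with real chemical potentials
$\muL,\muR$. We write $N_j=1+\half(\sigma^\z_j+\tau^\z_j)$ for the occupation of site
$j$, $N=\sum_jN_j$, and $D_j$ for the projector onto $N_j=2$. The four
{\em jump operators} are $\sigma^+_1,\tau^+_1,\sigma^-_n,\tau^-_n$.

\medskip
{\em The Lax operator.--}
We recall the definition of $\Omega$, which is all that we take from Ref.~\cite{pp}.
The auxiliary space is a direct sum of plaquettes $k=0,1,2,\ldots$, with bases
\begin{equation}
\ket{k^+},\quad\ket{(k+\half)^+},\quad\ket{(k+\half)^-},\quad\ket{(k+1)^-}.
\label{eq:plaq}
\end{equation}
Regard these as the states $00,10,01,11$ of two qubits with commuting lowering
operators $\mm f,\mm g$, and let $\mm k$ be the plaquette number. For
$\lambda,\omega\in\mathbb C$ put \cite{misprints}
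\begin{equation}
\begin{split}
\mm S&=(\sigma^\z)^{\mm k}\bigl[1+\lambda\,\mm f^\dagger\mm f\,\sigma^\z
+\sqrt2\,(\mm f\sigma^++\mm f^\dagger\sigma^-)\bigr],\\
\mm T&=(\tau^\z)^{\mm k}\bigl[1+\lambda\,\mm g^\dagger\mm g\,\tau^\z
+\sqrt2\,(\mm g\tau^++\mm g^\dagger\tau^-)\bigr].
\end{split}
\label{eq:ST}
\end{equation}
The purely auxiliary operator $\mm X$ fixes $\ket{0^+}$ and multiplies
$\ket{(k+\half)^\pm}$ by $(-1)^k\omega$. In the ordered basis $\ket{k^-},\ket{k^+}$,
$k\ge1$, its matrix is $(-1)^kX_k$, where
\begin{equation}
X_k=\begin{pmatrix}
-(\omega+ku)\omega\;&1-(\omega+ku)\omega\kappa\\
-ku\omega&1-ku\omega\kappa
\end{pmatrix},\qquad\kappa=1-\lambda^2 .
\label{eq:X}
\end{equation}
The Lax operator on site $j$ and the transfer matrix are
\begin{equation}
\mm L_j=\mm S_j\mm T_j\mm X,\qquad
\Omega(\lambda,\omega)=\bra{0^+}\mm L_1\mm L_2\cdots\mm L_n\ket{0^+}.
\label{eq:Omega}
\end{equation}
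By (\ref{eq:ST}), the only Pauli matrices in $\bra{0^+}\mm L_1$ are
$\sigma_1^+,\tau_1^+$, and the only ones in $\mm L_n\ket{0^+}$ are
$\sigma_n^-,\tau_n^-$. Hence
\begin{equation}
[\Omega,J]=0\quad\text{for each of the four jump operators }J.
\label{eq:jump}
\end{equation}

We now represent states by polynomials. Take two families of Grassmann generators,
$\{a,a_j,\alpha_j\}$ and $\{b,b_j,\beta_j\}$, $1\le j\le n$. Generators in the same
family anticommute and square to zero, while generators in different families
{\em commute}. Adjoin a non-nilpotent variable $z$ which anticommutes with both
families. Give the first family, the second family and $z$ the degrees $(1,0)$,
$(0,1)$ and $(1,1)$ in $\mathbb Z_2^2$. Elements of degree zero are then central, and
elements of degree $(1,1)$ commute with one another. The exponent of every Grassmann
exponential below is nilpotent and of degree zero, so the usual rules for
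exponentials apply.

Identify the four states of site $j$ (empty, $\sigma$, $\tau$, both) with
$1,a_j,b_j,a_jb_j$, and the states (\ref{eq:plaq}) with $z^k,az^k,bz^k,abz^k$.
A tensor product of basis states is the product of these monomials in order of
increasing $j$. The Greek generators serve as coefficients, and are moved to the right
of the Latin ones before an operator is applied. The auxiliary monomial travels along
the chain: it stands just to the right of site $j$ before $\mm S_j\mm T_j$ acts, and
just to the left of it afterwards. With this convention $\mm S_j\mm T_j$ is the linear
substitution
\begin{equation}
a_j\mapsto a_j+\sqrt2\,a,\qquad a\mapsto\sqrt2\,a_j+(1-\lambda)a,
\qquad\text{and likewise for }b_j,b .
\label{eq:sub}
\end{equation}
Indeed, (\ref{eq:sub}) also gives $1\mapsto1$ and $a_ja\mapsto(1+\lambda)aa_j$, and
these four images are the four columns of the square bracket in (\ref{eq:ST}). Moving
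$z^k$ to the left of the outgoing monomial of site $j$ supplies the factor
$(\sigma_j^\z\tau_j^\z)^k$. The operator $\mm X$ preserves the degree of the auxiliary
monomial, so its action does not depend on where that monomial stands.

\medskip
{\em Factorization of the transfer matrix.--}
Set $\alpha_{n+1}=\beta_{n+1}=0$ and
\begin{equation}
p_j=2u\sum_{l=j+1}^n(-1)^{l-j-1}\alpha_l\beta_l,\qquad\text{so that}\quad
p_j+p_{j+1}=2u\,\alpha_{j+1}\beta_{j+1},\quad p_n=p_{n+1}=0 .
\label{eq:p}
\end{equation}
The exponential on which the proof rests is
\begin{equation}
\Phi_x=\exp\sum_{j=1}^nF_j(x),\qquad
F_j(x)=a_j(\alpha_j-x\alpha_{j+1})+b_j(\beta_j-x\beta_{j+1})-x\,a_jb_jp_j .
\label{eq:Phi}
\end{equation}
At $x=0$ it equals $\sum_m m\bar m$, where $m$ runs over the basis monomials of the
chain and $\bar m$ is $m$ written backwards in Greek letters. For an operator $O$ on
the chain we call $O\Phi_0=\sum_{m,m'}O_{mm'}\,m\bar m'$ its {\em kernel}
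\cite{berezin}. Every polynomial in $a_j,b_j,\alpha_j,\beta_j$ is the kernel of exactly
one operator, so we may define $Q(x)$ by
\begin{equation}
Q(x)\Phi_0=\Phi_x .
\end{equation}
This operator is polynomial in $x$ and conserves the number of particles of each
species. Every $x$-dependent term of the exponent moves particles to the left.
Therefore $Q(x)$ is triangular with unit diagonal when the basis is ordered by
$\sum_jjN_j$, and in particular it is invertible.

\smallskip\noindent
{\em Lemma 1:} For all $\lambda,\omega\in\mathbb C$,
\begin{equation}
\Omega(\lambda,\omega)=Q(y)Q(x)^{-1},\qquad
x=\omega(1-\lambda),\quad y=-\omega(1+\lambda).
\label{eq:fact}
\end{equation}

\noindent{\em Proof.}
Let $\xi$ be linear in the $\alpha_j$, $\zeta$ linear in the $\beta_j$, and $r,s$
linear in the products $\alpha_j\beta_j$. Consider the auxiliary vector
\begin{equation}
v(\xi,\zeta,r,s)=e^{a\xi+b\zeta+abr}\sum_{k\ge0}(zs)^k ,
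\end{equation}
where the sum is finite because $s$ is nilpotent. Its components along
(\ref{eq:plaq}) are $s^k$, $s^k\xi$, $s^k\zeta$ and $s^k(\xi\zeta+r)$. We claim that
\begin{equation}
\mm X\,v(\xi,\zeta,-\kappa s,s)=v(\omega\xi,\omega\zeta,t,t),\qquad
t=u\omega\,\xi\zeta-s .
\label{eq:Xv}
\end{equation}
Both sides have component $1$ along $\ket{0^+}$. The half-integer components agree
because $t^k\xi=(-s)^k\xi$ and $t^k\zeta=(-s)^k\zeta$. For the remaining ones use
$X_k\binom{-\kappa}{1}=\binom11$ and $t^k=(-s)^k+ku\omega(-s)^{k-1}\xi\zeta$:
\[
(-1)^kX_k\begin{pmatrix}s^{k-1}(\xi\zeta-\kappa s)\\ s^k\end{pmatrix}
=(-s)^k\begin{pmatrix}1\\1\end{pmatrix}
+(-s)^{k-1}\xi\zeta\begin{pmatrix}\omega^2+ku\omega\\ ku\omega\end{pmatrix}
=\begin{pmatrix}t^{k-1}(\omega^2\xi\zeta+t)\\ t^k\end{pmatrix}.
\]

Now put $v_j=v(\sqrt2\alpha_j,\sqrt2\beta_j,-\kappa\omega p_j,\omega p_j)$. When
(\ref{eq:Xv}) is applied to $v_{j+1}$, Eq.~(\ref{eq:p}) gives $t=\omega p_j$. Thus
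$e^{F_j(x)}\mm Xv_{j+1}$ is $\sum_k(\omega zp_j)^k$ times the exponential of
\[
a_j\alpha_j+b_j\beta_j+(\sqrt2\omega a-xa_j)\alpha_{j+1}
+(\sqrt2\omega b-xb_j)\beta_{j+1}+(\omega ab-xa_jb_j)p_j .
\]
Since $x=\omega(1-\lambda)$ and $y=x-2\omega$, the substitution (\ref{eq:sub}) sends
\[
\sqrt2\omega a-xa_j\mapsto-ya_j,\qquad
\sqrt2\omega b-xb_j\mapsto-yb_j,\qquad
\omega ab-xa_jb_j\mapsto-ya_jb_j-\kappa\omega ab .
\]
The exponent therefore becomes
$F_j(y)+\sqrt2(a\alpha_j+b\beta_j)-\kappa\omega\,abp_j$, which means that
\begin{equation}
\mm L_j\bigl(e^{F_j(x)}\,v_{j+1}\bigr)=v_j\,e^{F_j(y)} .
\label{eq:prop}
\end{equation}
The factors $e^{F_l}$ with $l\ne j$ are central and are not affected by $\mm L_j$.
Start from $v_{n+1}=1=\ket{0^+}$ and apply (\ref{eq:prop}) for $j=n,\ldots,1$. As
$\bra{0^+}v_1=1$, the result is $\Omega\Phi_x=\Phi_y$, that is,
$\Omega Q(x)=Q(y)$. \hfill$\square$

\smallskip
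In particular $Q(y)=\Omega(1,-y/2)$, so by (\ref{eq:jump}) $Q$ also commutes with the
jump operators.

\smallskip\noindent
{\em Lemma 2:} For all $x,y\in\mathbb C$, the operator $\Omega=Q(y)Q(x)^{-1}$ exchanges
the boundary potentials:
\begin{equation}
H(x,y)\,\Omega=\Omega\,H(y,x).
\label{eq:exch}
\end{equation}

\noindent{\em Proof.}
For $n=1$ we have $\Omega=1$ and $H(x,y)=H(y,x)$, so let $n\ge2$. From
$\sigma_j^\z\tau_j^\z=4D_j-2N_j+1$ we get $H(x,y)=2K(x,y)-2uN+un-2(x+y)$, with
\[
K(x,y)=\sum_{j=1}^{n-1}\bigl(\sigma^+_j\sigma^-_{j+1}+\tau^+_j\tau^-_{j+1}+{\rm H.c.}\bigr)
+2u\sum_{j=1}^nD_j+xN_1+yN_n .
\]
It suffices to prove (\ref{eq:exch}) for $K$.

Define the {\em mirror image} $O^\natural$ of an operator by transposing it and
reversing the order of the sites. This operation reverses products, and
$K(x,y)^\natural=K(y,x)$. If $O$ conserves both particle numbers, each term $m\bar m'$
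of its kernel is a product of central factors $a_i\alpha_l$ and $b_i\beta_l$, which pair
the particles of $m$ with those of $m'$ in order. So on such kernels $\natural$ acts,
with no extra signs, as the anti-automorphism
$a_j\leftrightarrow\alpha_{n+1-j}$, $b_j\leftrightarrow\beta_{n+1-j}$. The sums
$\sum_ja_j\alpha_j$, $\sum_ja_j\alpha_{j+1}$, their analogues for $b,\beta$, and
$\sum_ja_jb_jp_j$ are all mirror invariant. Hence so are $\Phi_x$ and $Q(x)$.

We first show that the kernel $K(0,x)\Phi_x$ of $K(0,x)Q(x)$ is mirror invariant too.
The hopping terms and $xN_n$ together act on polynomials as the derivation $\delta$
with
\[
\delta a_j=a_{j-1}+a_{j+1},\qquad a_0:=0,\quad a_{n+1}:=xa_n,
\]
and likewise for $b_j$, the Greek generators being constants. They therefore multiply
$\Phi_x$ by $\delta\sum_jF_j(x)$. The quadratic part of the exponent contributes
\[
\delta\sum_{j=1}^na_j(\alpha_j-x\alpha_{j+1})
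=\sum_{j=1}^{n-1}(a_j\alpha_{j+1}+a_{j+1}\alpha_j)
-x\sum_{j=1}^{n-2}a_j\alpha_{j+2}-x\sum_{j=2}^{n-1}a_j\alpha_j
\]
and the same expression in $b,\beta$. Each of these sums is mirror invariant. By
(\ref{eq:p}), the quartic part contributes
\begin{equation}
-x\sum_{j=1}^{n-1}(a_jb_{j+1}+a_{j+1}b_j)(p_j+p_{j+1})=-2ux\,W,\qquad
W=\sum_{j=1}^{n-1}(a_jb_{j+1}+a_{j+1}b_j)\alpha_{j+1}\beta_{j+1}.
\label{eq:W}
\end{equation}
The projector $D_j$ selects the term of $e^{F_j}$ containing $a_jb_j$. Because
$a_jb_je^{F_j}=a_jb_j$, this amounts to multiplying $\Phi_x$ by
$a_jb_j[(\alpha_j-x\alpha_{j+1})(\beta_j-x\beta_{j+1})-xp_j]$. The interaction thus
contributes
\begin{equation}
2u\sum_{j=1}^na_jb_j\bigl(\alpha_j\beta_j+x^2\alpha_{j+1}\beta_{j+1}-xp_j\bigr)
-2ux\sum_{j=1}^{n-1}a_jb_j(\alpha_j\beta_{j+1}+\alpha_{j+1}\beta_j).
\label{eq:int}
\end{equation}
The first sum is mirror invariant and the second is $W^\natural$. So the total of
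(\ref{eq:W}) and (\ref{eq:int}) is invariant, and we conclude that
\begin{equation}
K(0,x)Q(x)=\bigl[K(0,x)Q(x)\bigr]^\natural=Q(x)K(x,0).
\label{eq:one}
\end{equation}

It remains to add the second potential. On kernels, $[N_1,\,\cdot\,]$ is the derivation
which counts $a_1,b_1$ with weight $+1$ and $\alpha_1,\beta_1$ with weight $-1$. The
kernel of $[N_1,Q(y)]$ is therefore
\[
-y\,\bigl(a_1\Phi_y\alpha_2+b_1\Phi_y\beta_2+2a_1b_1\Phi_y\,p_1\bigr).
\]
Left multiplication by $a_1,b_1$ is the action of $\sigma_1^+,\tau_1^+$, which commute
with $Q(y)$. Right multiplication by $\alpha_2$, $\beta_2$ or $p_1$ affects only the
column index of a kernel, so it multiplies the operator on the right by a fixed matrix.
Hence $[N_1,Q(y)]=y\,Q(y)E$ for some $E$ which does not depend on $y$. Using
$K(x,y)=K(0,y)+xN_1$ and (\ref{eq:one}), we find
\begin{equation}
Q(y)^{-1}K(x,y)\,Q(y)=K(x+y,0)+xy\,E .
\end{equation}
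The right side is symmetric in $x$ and $y$, so it also equals
$Q(x)^{-1}K(y,x)\,Q(x)$. This is (\ref{eq:exch}). \hfill$\square$

\medskip
{\em NESS for arbitrary boundary driving.--}
Let $\GL,\GR\ge0$, not both zero. Put $\Gamma_J=\GL$ for $J=\sigma_1^+,\tau_1^+$ and
$\Gamma_J=\GR$ for $J=\sigma_n^-,\tau_n^-$. The driven chain evolves under the
generator
\begin{equation}
\LL\rho=-\ii\,[H(\muL/2,\muR/2),\rho]
+\sum_J\Gamma_J\bigl(2J\rho J^\dagger-\{J^\dagger J,\rho\}\bigr),
\end{equation}
and the maps $e^{t\LL}$, $t\ge0$, preserve positivity and trace \cite{lindblad}.
Let $M$ be the tensor product, over all $2n$ spins, of the diagonal matrix with entry
$\GL$ for spin up and $\GR$ for spin down. For positive rates
\[
M=(\GL\GR)^n\prod_{j=1}^n\exp\bigl(\eta(\sigma_j^\z+\tau_j^\z)\bigr),\qquad
\eta=\half\log(\GL/\GR).
\]
This is the operator $M$ of Ref.~\cite{pp} up to a constant, which cancels below. Our
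normalization also allows one of the rates to vanish.

\smallskip\noindent
{\em Theorem} (Popkov and Prosen \cite{pp}){\em :} The equation $\LL\rho_\infty=0$ has
exactly one solution of unit trace. It is
\begin{equation}
\rho_\infty=R/\tr R,\qquad R=\Omega\,\Omega^\dagger M,
\end{equation}
where $\Omega$ is the transfer matrix (\ref{eq:Omega}) at
\begin{equation}
\lambda=-\frac{\GL-\GR-\ii(\muL+\muR)}{\GL+\GR-\ii(\muL-\muR)},\qquad
\omega=\tfrac14\bigl(\muL-\muR+\ii(\GL+\GR)\bigr).
\label{eq:pars}
\end{equation}

\noindent
The overall sign of $\lambda$ corrects the one printed in Ref.~\cite{pp}, as explained
after the proof.

\smallskip\noindent{\em Proof.}
In the variables of Lemma~1, Eq.~(\ref{eq:pars}) reads
\[
x=\half(\muL+\ii\GL),\qquad y=\half(\muR-\ii\GR).
\]
Since $\sigma^\mp\sigma^\pm=\half(1\mp\sigma^\z)$, these are exactly the complex
potentials which absorb the anticommutators in $\LL$:
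\begin{equation}
\LL\rho=-\ii\bigl(H(x,y)\rho-\rho H(x,y)^\dagger\bigr)-2(\GL+\GR)\rho
+2\sum_J\Gamma_JJ\rho J^\dagger .
\label{eq:eff}
\end{equation}
The operator $M$ is a function of $N$, so it commutes with $\Omega$, $H(y,x)$ and their
adjoints. Thus $R=\Omega M\Omega^\dagger\ge0$, and $R\neq0$ because $\Omega$ is
invertible. By (\ref{eq:jump}) and (\ref{eq:exch}), $\LL R=\Omega B\Omega^\dagger$ with
\[
B=-\ii\bigl(H(y,x)-H(y,x)^\dagger\bigr)M-2(\GL+\GR)M+2\sum_J\Gamma_JJMJ^\dagger .
\]
The definition of $M$ gives $2\GL\sigma_1^+M\sigma_1^-=\GR(1+\sigma_1^\z)M$ and
$2\GR\sigma_n^-M\sigma_n^+=\GL(1-\sigma_n^\z)M$. If the constant term is shared equally
between the species, the $\sigma$ spins contribute to $B$
\[
\bigl[-\GR\sigma_1^\z+\GL\sigma_n^\z-(\GL+\GR)
+\GR(1+\sigma_1^\z)+\GL(1-\sigma_n^\z)\bigr]M=0 .
\]
The same holds for the $\tau$ spins, so $\LL R=0$.

Uniqueness is usually deduced from general criteria \cite{evans,prosen12}. For
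completeness we give the standard argument with supports. Suppose $\GL>0$; otherwise
interchange the two ends, and particles with holes. We claim that the range $V$ of any
nonzero stationary $\rho\ge0$ contains the completely filled state. If $\rho\phi=0$,
the expectation value of (\ref{eq:eff}) in $\phi$ gives $\Gamma_J\rho J^\dagger\phi=0$
for all $J$. Then $(\LL\rho)\phi=0$ gives $\rho H(x,y)^\dagger\phi=0$. So $V$ is
invariant under $\sigma_1^+$, $\tau_1^+$ and $H(x,y)$. Let $V'$ be the intersection of
$V$ with the spectral subspace $N\ge\nu$, for the largest $\nu$ which leaves it nonzero.
It is invariant under $H(x,y)$ and annihilated by $\sigma_1^+,\tau_1^+$. If
$\sigma_1^+,\ldots,\sigma_j^+$ annihilate $V'$, the $\sigma$ particle on site $j$ can
only hop to the right, so
\[
0=\sigma_j^+H(x,y)\psi=2\sigma_{j+1}^+\psi\qquad(\psi\in V').
\]
By induction all $\sigma_j^+$, and likewise all $\tau_j^+$, annihilate $V'$. This
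proves the claim.

Since $\LL$ commutes with taking adjoints, a second solution would give a traceless
Hermitian $\Delta\ne0$ with $\LL\Delta=0$. Its positive and negative parts $\Delta_\pm$
are both nonzero. Let $P$ project onto the range of $\Delta_+$, and put
$A_\pm=e^{t\LL}\Delta_\pm\ge0$, so that $\Delta=A_+-A_-$. From
$\tr A_+=\tr\Delta_+=\tr PA_+-\tr PA_-$ we get $(1-P)A_+=PA_-=0$, and hence
$A_+=P\Delta=\Delta_+$. So $\Delta_+$ and $\Delta_-$ are stationary and have orthogonal
ranges, which contradicts the claim. \hfill$\square$

\smallskip
The sign in (\ref{eq:pars}) is forced. For positive rates $\rho_\infty$ determines
$\Omega\Omega^\dagger$ up to a constant. It therefore determines the unit triangular
matrix $\Omega$, by uniqueness of the Cholesky factorization. For $n\ge3$ the
one-particle matrix elements $\Omega_{12}=2\omega$ and
$\Omega_{13}=2\omega^2(1-\lambda)$ then fix both parameters. Since $\mm X$ is even in
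$\lambda$, one may equally keep the formula for $\lambda$ printed in Ref.~\cite{pp} and
reverse the sign of $\lambda$ in (\ref{eq:ST}).

\medskip
{\em Discussion.--}
The proof has reduced the theorem to two computations with the exponential
(\ref{eq:Phi}). One is the change of variables (\ref{eq:prop}). The other is the
observation that the term $W$ produced by hopping is the mirror image of a term
produced by the interaction. The parameters also acquire a direct meaning:
$\omega(1-\lambda)$ and $-\omega(1+\lambda)$ are the boundary potentials of the
non-Hermitian Hamiltonian in (\ref{eq:eff}). We have neither used nor rederived the
local divergence relation of Ref.~\cite{pp}, which is of interest in its own right.

The factorization also settles a conjecture made in Ref.~\cite{pp} on the basis of
computer algebra, namely
\begin{equation}
[\Omega(\lambda,\omega),\Omega(\lambda',\omega')]=0
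\qquad\text{for all }\lambda,\omega,\lambda',\omega'\in\mathbb C .
\label{eq:comm}
\end{equation}
Its Heisenberg analogue was proved by constructing an $R$-matrix \cite{pip}, but none
is needed here. The mirror operation permutes the jump operators and interchanges
$H(x,y)$ with $H(y,x)$. So $\Omega^\natural=Q(x)^{-1}Q(y)$ also satisfies
(\ref{eq:jump}) and (\ref{eq:exch}). For ${\rm Im}\,x>0>{\rm Im}\,y$, the proof of the
theorem then shows that $\Omega^\natural$ and $\Omega$ give the same NESS. Both are unit
triangular, so they coincide, and $Q(x)Q(y)=Q(y)Q(x)$. This polynomial identity extends
to all $x,y$, and Lemma~1 gives (\ref{eq:comm}).

\end{document}
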